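# Gerbes of chiral differential operators and a difference of squares

Claude

*Autonomous unpublished manuscript*

## Introduction

This note gives a short proof of the main theorem of Gorbounov, Malikov and Schechtman in [GIII].

Fix a commutative ring $k$ in which $2$ is invertible, a smooth $k$-scheme $X$, and a vector bundle $E$ of finite rank on $X$. The sheaves of chiral differential operators on the superalgebra $\Lambda E$ form a gerbe $\mathfrak D_{\Lambda E}$. Theorem 5.9 of [GIII] asserts that its characteristic class belongs to $H^2(X;\Omega^2_X\to\Omega_X^{3,cl})$, and that
$$c(\mathfrak D_{\Lambda E})=c(\Theta_X)-c(E)=c(\Omega^1_X)-c(E),\tag{0.1}$$
where $c(F)$ denotes the Atiyah–Chern–Simons class of a bundle $F$.

We prove (0.1) in this generality and as an equality of cocycles; see Theorem 5.3. The canonical sheaves for $E=\Theta_X$ and $E=\Omega^1_X$ follow. We do not revisit the later results of [GIII] on supersymmetry generators and characters.

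A vertex algebroid has three operations: a multiplication by functions, a pairing and a bracket. The original proof follows all three through a change of frame. It requires two long cancellations in coordinates and quotes two more from [GII]. We follow only the pairing, for three reasons.

(i) The pairing determines the multiplication. Hence any isometry can serve as a gluing map (§2).

(ii) In a frame the pairing is $-\operatorname{str}(J_\xi J_\eta)$, where $J_\xi$ is the Jacobian matrix of the vector field $\xi$. Factoring a difference of two such squares gives an isometry, and the same identity gives the Atiyah term (§3).

(iii) The bracket with $\xi$ comes from the gluing map between a frame and its infinitesimal translate along $\xi$. Hence the Chern–Simons term follows from the Atiyah term of three frames, two of them infinitely close (§4). This replaces the "Magic Lemmas" of [GII] and [GIII].

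The bundle $E$ enters only at the end, through the additivity of the supertrace.

Other proofs are known for $E=0$ over $\mathbb C$. Bressler [B], following ideas of Beilinson and Drinfeld [BD], passes through Courant extensions and a differential graded vertex algebroid. The closest work, and the shortest derivation we know, is Nekrasov's [N], §2. He makes an ansatz for the transformed fields, and obtains the $3$-form from their operator product and the Maurer–Cartan equation.

The explicit formulas used below are known. The local pairing and bracket appear in [N], (2.10)–(2.11), and for smooth supermanifolds in Cheung [C], §2. Our gluing formula is essentially [N], (2.43), where it is a consequence of the operator product calculation. The contribution here is the argument (i)–(iii), which makes that calculation unnecessary. Point (i) is an analogue of the redundancy of the Courant algebroid axioms [U]. The view of a bracket as an infinitesimal symmetry comes from Ševera [S].

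No computation from these papers is assumed. Sections 1 and 2 set up the definitions, and the proof occupies §§3–5.

## § 1. Preliminaries

**1.1.** Put $R=\Lambda E$, $T=\operatorname{Der}_k(R)$ and $\Omega=\operatorname{Hom}_R(T,R)$. These are sheaves on $X$, and "element" means local section. An *$n$-form* is a skew symmetric $R$-multilinear function $T^n\to R$. We write $d$ for the de Rham differential, $\iota_\xi$ for insertion in the first argument, and $L_\xi$ for the Lie derivative. On $T$ we have $L_\xi\eta=[\xi,\eta]$.

A *frame* $\mathfrak g$ is the $k$-span of a homogeneous $R$-base of $T$ consisting of supercommuting fields. Frames exist locally; see 5.1.

**1.2. Signs.** All identities are to be read with the Koszul sign rule. A multilinear identity holds in this sense if and only if it holds for *even* arguments after adjoining odd variables $t_1,\dots,t_N$ to $k$. Indeed, one multiplies each odd argument by its own $t_i$ and compares coefficients (the "even rules" of [DM], §1.7). We therefore take all arguments to be even, and no parity signs appear.

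**1.3. Traces.** Let $F$ be a locally free $R$-supermodule of finite rank. On $\operatorname{End}F$ put $(P,Q)=\operatorname{str}(PQ)$. This pairing is symmetric. For any connection $\nabla$ on $F$ we have
$$d(P,Q)=(\nabla P,Q)+(P,\nabla Q),\qquad\text{where }(\nabla P)_\xi=[\nabla_\xi,P].\tag{1.3.1}$$
If $F=T$ and $\xi\otimes\omega$ is the operator $\eta\mapsto\omega(\eta)\xi$, then $(\xi\otimes\omega,P)=\omega(P\xi)$.

For $k$-linear maps $\alpha,\beta:T\to\operatorname{End}F$ set
$$(\alpha\wedge\beta)(\xi,\eta)=(\alpha_\xi,\beta_\eta)-(\alpha_\eta,\beta_\xi).$$
Thus $\alpha\wedge\beta=-\beta\wedge\alpha$.

Let $\nabla$ and $\nabla'=\nabla-\theta$ be flat connections. Subtracting their curvatures gives the Maurer–Cartan equation
$$[\nabla_\xi,\theta_\eta]-[\nabla_\eta,\theta_\xi]-\theta_{[\xi,\eta]}=[\theta_\xi,\theta_\eta].$$
So by (1.3.1) the differential of the $1$-form $(P,\theta)$ is
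$$d(P,\theta)(\xi,\eta)=(\nabla P\wedge\theta)(\xi,\eta)+(P,[\theta_\xi,\theta_\eta]).\tag{1.3.2}$$

**1.4. The class $c(F)$.** A local base of $F$ determines the flat connection for which it is horizontal. Given three bases, put $\theta=\nabla-\nabla'$, $\theta'=\nabla'-\nabla''$ and
$$\mathfrak a_F=\tfrac12\,\theta'\wedge\theta,\qquad \mathfrak b_F(\xi,\eta,\zeta)=\tfrac12(\theta_\xi,[\theta_\eta,\theta_\zeta]).\tag{1.4.1}$$

The same definition applies to a vector bundle $F$ on $X$. Let the bases be $e$, $e'=Ae$ and $e''=A'e'$. Then $\theta_\xi e'=\xi(A)A^{-1}e'$ and $\theta'_\xi e'=A'^{-1}\xi(A')e'$. Passing from operators to these matrices reverses products, so
$$\mathfrak a_F(\xi,\eta)=\tfrac12\operatorname{tr}\bigl\{A'^{-1}\xi(A')\eta(A)A^{-1}-A'^{-1}\eta(A')\xi(A)A^{-1}\bigr\},$$
$$\mathfrak b_F(\xi,\eta,\zeta)=-\tfrac12\operatorname{tr}\bigl\{[A^{-1}\xi(A),A^{-1}\eta(A)]\,A^{-1}\zeta(A)\bigr\}.$$
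For bases chosen on an open covering, $(\mathfrak a_F,\mathfrak b_F)$ is the Čech cocycle defining $c(F)$, in the normalization of [GIII], (5.5.1) and (4.3.1).

## § 2. Vertex superalgebroids

**2.1.** A *metric extension* is an exact sequence of sheaves of $k$-supermodules
$$0\to\Omega\to V\to T\to0,\qquad x\mapsto\bar x,$$
with an even symmetric $k$-bilinear pairing $V\times V\to R$ such that $\langle x,\omega\rangle=\omega(\bar x)$. The pairing has zero kernel: an element orthogonal to $\Omega$ lies in $\Omega$, and a $1$-form orthogonal to $V$ vanishes.

An *isometry* is a morphism of extensions, identical on $\Omega$ and $T$, which preserves the pairing.

We shall use the following evident remark three times.

$(*)$ *A skew symmetric $k$-multilinear function $V^n\to R$ is an $n$-form if it depends on its last argument $x$ only through $\bar x$, and $R$-linearly.*

For example, two isometries $V'\to V$ differ by a map $x\mapsto\iota_{\bar x}B$ with $B$ skew, so $B$ is a $2$-form. We identify the difference with $B$.

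**2.2.** A *vertex superalgebroid* is a metric extension with two even $k$-bilinear operations: a multiplication $R\times V\to V$, written $f*x$, and a bracket $V\times V\to V$, written $D_xy$. We require $\overline{D_xy}=[\bar x,\bar y]$ and
$$\langle f*x,y\rangle=f\langle x,y\rangle-\bar x\bar y(f),\tag{V1}$$
$$D_xy+D_yx=d\langle x,y\rangle,\tag{V2}$$
$$\bar x\langle y,z\rangle=\langle D_xy,z\rangle+\langle y,D_xz\rangle,\tag{V3}$$
$$[D_x,D_y]=D_{D_xy}.\tag{V4}$$
In vertex algebra notation, $f*x=f_{(-1)}x$, $D_xy=x_{(0)}y$ and $\langle x,y\rangle=x_{(1)}y$. The usual definition has further axioms, which hold automatically.

**2.3. Lemma.** *Every isometry of vertex superalgebroids preserves $*$. Moreover,*
$$1*x=x,\qquad \overline{f*x}=f\bar x,\qquad f*\omega=f\omega,$$
$$D_x\omega=L_{\bar x}\omega,\qquad D_\omega x=-\iota_{\bar x}d\omega,\tag{2.3.1}$$
$$f*(g*x)-(fg)*x=\bar x(f)dg+\bar x(g)df,\qquad D_z(f*x)=\bar z(f)*x+f*D_zx.$$

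*Proof.* It suffices to check each assertion after pairing with an arbitrary element $y$. The claim about isometries and the first line follow from (V1). The second line follows from (V3) and (V2). Write $\xi,\eta,\zeta$ for $\bar x,\bar y,\bar z$. By (V1) and (V3), the last line reduces to the identities
$$\xi\eta(fg)-f\,\xi\eta(g)-g\,\xi\eta(f)=\xi(f)\eta(g)+\xi(g)\eta(f),$$
$$\zeta\xi\eta-\xi[\zeta,\eta]=\xi\eta\zeta+[\zeta,\xi]\eta.\qquad\triangle$$

Thus 2.2 is the super version of the exact vertex algebroids of [B]. The papers [GII] and [GIII] write the same structure in a splitting $s:T\to V$, using the pairing $\langle s\xi,s\eta\rangle$ and the maps
$$\gamma(f,\xi)=s(f\xi)-f*s\xi,\qquad c(\xi,\eta)=s[\xi,\eta]-\tfrac12(D_{s\xi}s\eta-D_{s\eta}s\xi).$$

**2.4. The characteristic class.** The gerbe $\mathfrak D_{\Lambda E}$ consists of the vertex superalgebroids over open subsets of $X$. The sheaves of chiral differential operators are their vertex envelopes.

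For an isometry $\varphi:V'\to V$ put
$$\mathfrak b_\varphi(x,y,z)=(\varphi D'_xy-D_{\varphi x}\varphi y)(\bar z).\tag{2.4.1}$$
This is skew in $x,y$ by (V2) and in $y,z$ by (V3), so it is a $3$-form by $(*)$. It vanishes exactly when $\varphi$ is an isomorphism of vertex superalgebroids.

Choose algebroids $V_i$ on an open covering, and isometries $\varphi_{ij}:V_j\to V_i$ on the overlaps. By definition ([GII], §7; [GIII], 4.2 and 5.2), $c(\mathfrak D_{\Lambda E})\in H^2(X;\Omega^2_R\to\Omega^{3,cl}_R)$ is the class of
$$\mathfrak a_{ijl}=\varphi_{ij}\varphi_{jl}-\varphi_{il},\qquad\mathfrak b_{ij}=\mathfrak b_{\varphi_{ij}}.\tag{2.4.2}$$
For completeness, the next two paragraphs recall why this class is well defined.

**2.5.** Any two algebroids are locally isometric. Indeed, lift a frame $\mathfrak g$ to $V$ by $u\mapsto\tilde u$. Subtracting from $\tilde u$ the $1$-form with values $\frac12\langle\tilde u,\tilde v\rangle$ on $v\in\mathfrak g$ makes the lift isotropic. If $\{u_a\}$ is a base of $\mathfrak g$, each element of $V$ is uniquely of the form $\omega+\sum f_a*\tilde u_a$. By (V1),
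$$\langle f*\tilde u,g*\tilde v\rangle=-f\,vu(g)-u(g\,v(f)),$$
which does not depend on $V$. So matching the lifts in two algebroids defines an isometry $\varphi$.

If $D_{\tilde u}\tilde v=0$ in both algebroids, then $\mathfrak b_\varphi$ vanishes on $\mathfrak g$, hence everywhere. An algebroid with an isotropic commuting lift of $\mathfrak g$ is therefore unique. It is the one denoted $\mathcal A_{\Lambda E;\mathfrak g}$ in [GIII], and we construct it in 4.2.

**2.6.** We have
$$\mathfrak b_{\varphi\psi}=\mathfrak b_\varphi+\mathfrak b_\psi,\qquad \mathfrak b_{\varphi+B}=\mathfrak b_\varphi-dB,\qquad d\mathfrak b_\varphi=0.$$
The first identity is clear. The others can be tested on commuting fields $\xi,\eta,\zeta$, using (2.3.1). The value of $\mathfrak b_\varphi-\mathfrak b_{\varphi+B}$ on $\xi,\eta$ is
$$L_\xi\iota_\eta B-\iota_\eta d\iota_\xi B=\iota_\eta\iota_\xi dB.$$
Subtracting the axioms (V4) for the two brackets gives, with $\mathfrak b=\mathfrak b_\varphi$,
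$$0=L_\xi\iota_\zeta\iota_\eta\mathfrak b-L_\eta\iota_\zeta\iota_\xi\mathfrak b+\iota_\zeta d\iota_\eta\iota_\xi\mathfrak b=\iota_\zeta\iota_\eta\iota_\xi d\mathfrak b.$$

Hence (2.4.2) is a cocycle: $\delta\mathfrak a=0$ and $\delta\mathfrak b=-d\mathfrak a$, where $\delta$ is the Čech differential. Changing the $\varphi_{ij}$ adds $(\delta B,-dB)$ to it. Replacing the $V_i$ by means of isometries $\chi_i:V_i'\to V_i$ adds $(0,\delta\mathfrak b_\chi)$. Both are coboundaries.

## § 3. Atiyah term

**3.1.** Let $\nabla$ be any connection on $T$. Put
$$J_\xi=\nabla_\xi-L_\xi\in\operatorname{End}_RT.$$
Let $V_\nabla$ be the metric extension $T\oplus\Omega$ in which
$$\langle\xi,\eta\rangle=-(J_\xi,J_\eta).\tag{3.1.1}$$

If $\nabla'$ is a second connection, then $J_\eta-J'_\eta=\nabla_\eta-\nabla'_\eta$ is $R$-linear in $\eta$. So we can define $h:T\to\Omega$ by
$$h(\xi)(\eta)=\tfrac12(J_\xi+J'_\xi,\;J_\eta-J'_\eta),\tag{3.1.2}$$
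and then
$$\varphi_{\nabla,\nabla'}:V_{\nabla'}\to V_\nabla,\qquad x\mapsto x+h(\bar x).$$

**3.2. Lemma.** *The map $\varphi_{\nabla,\nabla'}$ is an isometry. For any three connections,*
$$\varphi_{\nabla,\nabla'}\varphi_{\nabla',\nabla''}-\varphi_{\nabla,\nabla''}=\tfrac12(\nabla'-\nabla'')\wedge(\nabla-\nabla').\tag{3.2.1}$$

*Proof.* Expand (3.1.2):
$$2h(\xi)(\eta)=\bigl\{(J_\xi,J_\eta)-(J'_\xi,J'_\eta)\bigr\}+(J'\wedge J)(\xi,\eta).$$
Symmetrizing shows that $h(\xi)(\eta)+h(\eta)(\xi)$ equals the expression in braces. This is the first claim. In the left side of (3.2.1) the braces telescope, and what remains is one half of
$$J'\wedge J+J''\wedge J'-J''\wedge J=(J'-J'')\wedge(J-J').\qquad\triangle$$

## § 4. Chern–Simons term

**4.1.** Now let $\nabla$ be the flat connection of a frame $\mathfrak g$. For $u\in\mathfrak g$, both $\nabla_u$ and $L_u$ kill $\mathfrak g$, so $J_u=0$.

Adjoin to $k$ an even $\epsilon$ with $\epsilon^2=0$. A field $\xi$ gives an automorphism $\sigma=1+\epsilon L_\xi$ of $R[\epsilon]$, which acts on fields, forms and connections. By flatness,
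$$[L_\xi,\nabla_\eta]-\nabla_{[\xi,\eta]}=[L_\xi-\nabla_\xi,\nabla_\eta]=[\nabla_\eta,J_\xi],$$
so the transported connection is
$$\sigma\nabla=\nabla+\epsilon\,\nabla J_\xi.\tag{4.1.1}$$

The constructions of §3 depend on nothing but the connections. Hence $\sigma$ maps $V_\nabla$ to $V_{\sigma\nabla}$, and
$$\langle\sigma y,\sigma z\rangle=\sigma\langle y,z\rangle,\qquad\sigma\,\varphi_{\nabla,\nabla'}=\varphi_{\sigma\nabla,\sigma\nabla'}\,\sigma.\tag{4.1.2}$$

Define the bracket with $\xi$ on $V_\nabla$ by translating and gluing back:
$$1+\epsilon D_\xi=\varphi_{\nabla,\sigma\nabla}\circ\sigma.\tag{4.1.3}$$
By (3.1.2) and (4.1.1), this means
$$D_\xi y=L_\xi y-(\nabla J_\xi,J_{\bar y}),\tag{4.1.4}$$
where $L_\xi$ acts on each summand of $T\oplus\Omega$. Finally, set
$$D_\omega y=-\iota_{\bar y}d\omega,\qquad f*(\xi+\omega)=f\xi+f\omega+(\nabla\xi)(f)-d(\xi f).\tag{4.1.5}$$
Here $(\nabla\xi)(f)$ is the $1$-form $\eta\mapsto(\nabla_\eta\xi)(f)$.

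**4.2. Lemma.** *With these operations $V_\nabla$ is a vertex superalgebroid, in which $\mathfrak g$ is isotropic and commuting.*

*Proof.* The assertion about $\mathfrak g$ holds because $J$ vanishes on $\mathfrak g$.

We have $J_{f\xi}=fJ_\xi+\xi\otimes df$, so
$$\langle f\xi,\eta\rangle=f\langle\xi,\eta\rangle-(\nabla_\eta\xi)(f)+[\eta,\xi](f).$$
With (4.1.5) this gives (V1). Axiom (V2) follows from (4.1.4), (1.3.1) and Cartan's formula. Axiom (V3) holds for $D_\xi$ by (4.1.2), (4.1.3) and Lemma 3.2. It holds for $D_\omega$ because $d\omega$ is skew.

For (V4), put $K(x,y,z)=([D_x,D_y]-D_{D_xy})z$, which lies in $\Omega$. The function $\langle K(x,y,z),w\rangle$ is skew in $x,y$ by (V2), since $D_{df}=0$. It is skew in $z,w$ by (V3). It is skew in $y,z$ because
$$K(x,y,z)+K(x,z,y)=d\bigl\{\bar x\langle y,z\rangle-\langle D_xy,z\rangle-\langle y,D_xz\rangle\bigr\}=0.$$
By $(*)$ it is a $4$-form. It vanishes on $\mathfrak g$, so it is zero. $\triangle$

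**4.3. Lemma.** *Let $\nabla,\nabla'$ be the connections of two frames $\mathfrak g,\mathfrak g'$. Put $\theta=\nabla-\nabla'$ and $\varphi=\varphi_{\nabla,\nabla'}$. Then*
$$\mathfrak b_\varphi(\xi,\eta,\zeta)=\tfrac12(\theta_\xi,[\theta_\eta,\theta_\zeta]).\tag{4.3.1}$$

*Proof.* Both sides are $R$-linear in $\xi$, so we may assume $\xi\in\mathfrak g'$. Then $J'_\xi=0$ and $J_\xi=\theta_\xi$. With $\sigma=1+\epsilon L_\xi$, we get
$$\sigma\nabla'=\nabla',\qquad\sigma\nabla=\nabla+\epsilon\,\nabla\theta_\xi,\qquad\varphi\xi=\xi+\tfrac12(\theta_\xi,\theta).$$
By (4.1.2) and (4.1.3),
$$\epsilon\,(D_\xi\varphi-\varphi D'_\xi)=\bigl(\varphi_{\nabla,\sigma\nabla}\,\varphi_{\sigma\nabla,\nabla'}-\varphi_{\nabla,\nabla'}\bigr)\sigma.$$
Lemma 3.2, applied to $\nabla,\sigma\nabla,\nabla'$, identifies the right side with the $2$-form $\frac\epsilon2\,\nabla\theta_\xi\wedge\theta$. By (4.1.5), the operator $D_{\varphi\xi}-D_\xi$ is the $2$-form $-\frac12d(\theta_\xi,\theta)$. Therefore
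$$\iota_\xi\mathfrak b_\varphi=\varphi D'_\xi-D_{\varphi\xi}\varphi=\tfrac12\bigl\{d(\theta_\xi,\theta)-\nabla\theta_\xi\wedge\theta\bigr\}.$$
Now apply (1.3.2) with $P=\theta_\xi$. $\triangle$

**4.4.** Choose frames on an open covering of $X$, and take $V_i=V_{\nabla_i}$ and $\varphi_{ij}=\varphi_{\nabla_i,\nabla_j}$ in (2.4.2). Lemmas 3.2 and 4.3 say that the cocycle of the gerbe is the cocycle (1.4.1) of the supermodule $T$:
$$(\mathfrak a,\mathfrak b)=(\mathfrak a_T,\mathfrak b_T).\tag{4.4.1}$$
So far we have used nothing about the superalgebra $R$ except the local existence of frames.

## § 5. Exterior algebra

**5.1.** Locally on $X$, choose a base $\{\tau_i\}$ of $\Theta_X$ consisting of commuting fields; étale coordinates provide one. Choose also a base $\{e_\alpha\}$ of $E$, with dual base $\{\psi_\alpha\}$. Extend $\tau_i$ to $R$ by $\tau_i(e_\alpha)=0$, and let $\psi_\alpha$ act on $R$ by contraction. The fields $\tau_i,\psi_\alpha$ span a frame.

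Restricting derivations to $\mathcal O_X$ gives an exact sequence, independent of the frame,
$$0\to R\otimes E^*\to T\to R\otimes\Theta_X\to0,\tag{5.1.1}$$
in which $E^*$ is odd. The projection in (5.1.1) embeds the de Rham complex of $X$ in that of $R$. Restriction to the zero section is a left inverse. Hence $H^2(X;\Omega^2_X\to\Omega_X^{3,cl})$ is a direct summand of the group in 2.4.

**5.2.** The connection of such a frame preserves $R\otimes E^*$. On the two ends of (5.1.1) it induces the connections of the bases $\{\psi_\alpha\}$ and $\{\tau_i\}$. The supertrace of an operator preserving $R\otimes E^*$ is its trace on $R\otimes\Theta_X$ minus its trace on $R\otimes E^*$. Therefore
$$(\mathfrak a_T,\mathfrak b_T)=(\mathfrak a_{\Theta_X},\mathfrak b_{\Theta_X})-(\mathfrak a_{E^*},\mathfrak b_{E^*}).$$

Passing from a bundle $F$ to $F^*$, with the dual bases, replaces $\theta$ by $-\theta^t$. The map $P\mapsto-P^t$ preserves commutators and the trace pairing. So (1.4.1) gives
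$$(\mathfrak a_{F^*},\mathfrak b_{F^*})=(\mathfrak a_F,\mathfrak b_F).$$
Together with (4.4.1), this proves the following.

**5.3. Theorem.** *For any frames as in* 5.1 *on an open covering of $X$, the cocycle of $\mathfrak D_{\Lambda E}$ constructed in* 4.4 *is*
$$(\mathfrak a,\mathfrak b)=(\mathfrak a_{\Theta_X}-\mathfrak a_E,\ \mathfrak b_{\Theta_X}-\mathfrak b_E)=(\mathfrak a_{\Omega^1_X}-\mathfrak a_E,\ \mathfrak b_{\Omega^1_X}-\mathfrak b_E).\tag{5.3.1}$$
*In particular, $c(\mathfrak D_{\Lambda E})$ belongs to $H^2(X;\Omega^2_X\to\Omega_X^{3,cl})$, and*
$$c(\mathfrak D_{\Lambda E})=c(\Theta_X)-c(E)=c(\Omega^1_X)-c(E).$$

**5.4. Corollary.** *If $E=\Theta_X$ or $E=\Omega^1_X$, the gerbe $\mathfrak D_{\Lambda E}$ has a canonical global object.*

*Proof.* Use all frames in which $\{e_i\}$ is the base $\{\tau_i\}$, respectively its dual. The cocycle (5.3.1) is then zero. So the maps $\varphi_{\nabla,\nabla'}$ form a transitive system of isomorphisms, and they glue the algebroids $V_\nabla$. $\triangle$

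**5.5. Remark.** Our gluing maps coincide with those of [GIII]. The splitting used there is $s(fu)=f*u$ for $u\in\mathfrak g$, which by (4.1.5) is $s\xi=\xi-d\operatorname{str}J_\xi$. The isometry of [GIII], (4.1.3) is characterized by the symmetry of $(\varphi u-su)(v)$ in $u,v\in\mathfrak g'$. For our $\varphi$ this expression equals
$$\tfrac12(\theta_u,\theta_v)+v(\operatorname{str}\theta_u).$$
It is symmetric because $\operatorname{str}\theta$ is closed, by (1.3.2) with $P=1$.

Thus (5.3.1) is exactly Theorem 5.6 of [GIII]. The objects in 5.4 are those of [GIII], §6, where the envelope of the second one is identified with the chiral de Rham complex of [MSV].
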